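# Sharp moment conditions and non-universal survival exponents for critical branching processes in a Markovian environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study critical branching processes in a finite Markovian environment when the offspring laws are only assumed to have finite means. The survival probability is of order $n^{-1/2}$ if and only if $\mathbb E\,\xi\log^+\xi<\infty$ in every state. In that case a functional Yaglom theorem holds, and the population divided by its quenched mean has a positive conditional limit if and only if $\mathbb E\,\xi(\log^+\xi)^2<\infty$ in every state. Beyond the $x\log x$ condition we obtain exact survival asymptotics with a continuously varying exponent and a Bessel meander limit. For still heavier tails the decay is stretched exponential and the Yaglom theorem fails.

## 1. Introduction and results

### The model

Let $(X_n)$ be an irreducible aperiodic Markov chain on a finite set $\mathbb X$, with transition matrix $\mathbf P$ and invariant law $\nu$. For $j\in\mathbb X$, let $\xi_j$ be a nonnegative integer-valued random variable with mean $m_j\in(0,\infty)$. Let $\xi_j^{n,k}$ be independent copies of these variables, independent of $X$. Put $\rho(j)=\log m_j$ and
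$$Z_n=\sum_{k=1}^{Z_{n-1}}\xi_{X_n}^{n,k},\qquad S_n=\sum_{k=1}^n\rho(X_k),\qquad W_n=Z_ne^{-S_n}.$$
The chain $\zeta_n=(X_n,Z_n)$ starts at $x=(i,z)\in\mathbb S:=\mathbb X\times\{1,2,\dots\}$. We write $p_n(x)=\mathbb P_x(Z_n>0)$. Our only further standing assumptions are
$$\nu(\rho)=0,\qquad \sigma^2:=\nu(\rho^2)+2\sum_{k\ge1}\nu(\rho\,\mathbf P^k\rho)>0 .$$

### Previous results

Grama, Lauvergnat and Le Page [9, Theorems 1.1–1.4], extending [8], assume that $\mathbb E\xi_j^2<\infty$ and $\mathbb P(\xi_j\ge2)>0$ for all $j$. They also assume a non-lattice condition, which implies $\sigma>0$. They prove that
$$\mathbb P_x(Z_n>0,\,X_n=j)\sim u(x)\nu(j)n^{-1/2},\qquad u(x)>0.$$
They further prove that, given survival and jointly with $X_n$, the variable $W_n$ has a limit law on $(0,\infty)$, while $S_n/(\sigma\sqrt n)$ and $\log Z_n/(\sigma\sqrt n)$ have Rayleigh limits.

Other Markovian environments were treated by Le Page and Ye [12] and by Dyakonova [7], who obtained conditional functional limit theorems. For i.i.d. environments, Afanasyev, Geiger, Kersting and Vatutin [1] proved survival asymptotics under Spitzer's condition, and meander limits for asymptotically stable walks. To my knowledge, the existing discrete-time results all require finite offspring variance given the environment.

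For the related continuous-state processes in Lévy environments, Bansaye, Pardo and Smadi [3] allow infinite variance. They obtain survival asymptotics under an $x\log^2x$ condition and a lower bound on the branching mechanism.

### New results

Consider the conditions
$$\textbf{(M1)}\quad \mathbb E\,\xi_j\log^+\xi_j<\infty\ \text{ for all } j,\qquad\quad \textbf{(M2)}\quad \mathbb E\,\xi_j(\log^+\xi_j)^2<\infty\ \text{ for all } j.$$

**Theorem 1 (necessary and sufficient conditions).** Let $x\in\mathbb S$.

1. The limit $\lim_n\sqrt n\,p_n(x)$ exists and is finite. It is positive if and only if (M1) holds.
2. Assume (M1). Given $Z_n>0$, the processes $\log Z_{\lfloor nt\rfloor}/(\sigma\sqrt n)$ and $S_{\lfloor nt\rfloor}/(\sigma\sqrt n)$, $t\in[0,1]$, converge jointly to the same Brownian meander. The state $X_n$ is asymptotically independent of them, with law $\nu$.
3. Assume (M1). If (M2) holds, the law of $W_n$ given $Z_n>0$ converges to a law on $(0,\infty)$. If (M2) fails, it converges to the point mass at $0$.

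So the conclusions of Theorems 1.1, 1.3 and 1.4 of [9], including their $\sqrt n$ normalisation, hold exactly under (M1). The conclusion of Theorem 1.2 of [9] holds exactly under (M2). Neither the non-lattice condition nor $\mathbb P(\xi_j\ge2)>0$ is needed.

To go beyond (M1), define
$$\varepsilon_j(y)=\frac{\mathbb E[\xi_j;\xi_j>e^y]}{m_j},\quad \varepsilon=\sum_j\nu(j)\varepsilon_j,\quad \Lambda(y)=\int_0^y\varepsilon(t)\,dt,\quad I(y)=\int_0^yt\,\varepsilon(t)\,dt .$$
Then (M1) means $\Lambda(\infty)<\infty$, and (M2) means $I(\infty)<\infty$. Since $\varepsilon$ is nonincreasing, (M1) implies the case $\kappa=0$ of
$$\textbf{(H)}\qquad y\,\varepsilon(y)\to\kappa\in[0,\infty)\quad\text{as } y\to\infty .$$

Set $\gamma=1+2\kappa/\sigma^2$. Let $R$ be a Bessel process of dimension $2+\gamma$ started at $0$, and let $c_\gamma=\mathbb E R_1^{-\gamma}$. Define the *Bessel meander* $R^+$ on $[0,1]$ by
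$$\mathbb E\,\Phi(R^+)=c_\gamma^{-1}\,\mathbb E[\Phi(R)R_1^{-\gamma}].$$
For $\gamma=1$ this is the Brownian meander [10]. The density of $R_1$ is proportional to $t^{1+\gamma}e^{-t^2/2}$. Hence $R_1^+$ has the Rayleigh density $te^{-t^2/2}$ for every $\gamma$.

**Theorem 2.** Assume (H), and let $x\in\mathbb S$.

1. For some $u(x)\in(0,\infty)$,
$$p_n(x)\sim\frac{u(x)}{\sqrt n}\exp\Big(-\frac2{\sigma^2}\Lambda(\sqrt n)\Big).$$
In particular $p_n(x)=n^{-1/2-\kappa/\sigma^2+o(1)}$.
2. Given $Z_n>0$, in $D([0,1],\mathbb R^2)\times\mathbb X$,
$$\Big(\frac{\log Z_{\lfloor nt\rfloor}}{\sigma\sqrt n},\ \frac{S_{\lfloor nt\rfloor}}{\sigma\sqrt n},\ X_n\Big)\Longrightarrow\Big(R_t^+,\ R_t^++\frac\kappa{\sigma^2}\int_0^t\frac{ds}{R_s^+},\ X_\infty\Big),$$
where $X_\infty$ has law $\nu$ and is independent of $R^+$.
3. If (M2) holds, $W_n$ converges jointly with the above to a variable $W\in(0,\infty)$ independent of $(R^+,X_\infty)$. If (M2) fails, then
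$$\lim_{K\to\infty}\liminf_{n\to\infty}\mathbb P_x\Big(K^{-1}\le\frac{-\log W_n}{I(\sqrt n)}\le K\,\Big|\,Z_n>0\Big)=1. \tag{1}$$

Thus for $\kappa>0$ the Rayleigh law persists for $\log Z_n$ but fails for $S_n$.

**Theorem 3.** Suppose $\varepsilon(y)\asymp y^{-\beta}$ as $y\to\infty$, with $0<\beta<1$. Then
$$-\log p_n(x)\asymp n^{(1-\beta)/(1+\beta)}.$$
Moreover, $\liminf_n\mathbb P_x(\log Z_n>a\sqrt n\mid Z_n>0)=0$ for every $a>0$.

For example, let $\mathbb P(\xi_j=k)\sim c_jk^{-2}(\log k)^{-1-\beta}$ with $c_j>0$. Then $\varepsilon(y)\sim\lambda y^{-\beta}$, where $\lambda=\beta^{-1}\sum_j\nu(j)c_j/m_j$, and there are four regimes.

| Tail | Survival probability | $\log Z_{\lfloor nt\rfloor}/(\sigma\sqrt n)$ given survival | $W_n$ given survival |
|---|---|---|---|
| $\beta>2$ | $\sim un^{-1/2}$ | Brownian meander | positive limit |
| $1<\beta\le2$ | $\sim un^{-1/2}$ | Brownian meander | tends to $0$ |
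| $\beta=1$ | $n^{-1/2-\lambda/\sigma^2+o(1)}$ | Bessel meander | tends to $0$ |
| $0<\beta<1$ | $\exp(-\Theta(n^{(1-\beta)/(1+\beta)}))$ | no nonzero limit at $t=1$ | not treated |

As far as I know, these results are new even for an i.i.d. environment with two values. Infinite environment spaces are not treated here.

### Method

The usual proofs condition the walk $S$ to stay positive and compare $Z_n$ with $e^{S_n}$. By (1), these two quantities have different orders once (M2) fails. We instead view $\log Z_n$ as a Markov-modulated chain with effective drift $-\varepsilon(y)$ at height $y$, and we condition the pair $(X,Z)$ itself.

Several ingredients are adapted from other work. Bessel limits for chains with vanishing drift go back to Lamperti [11]. Correcting a scale function into a harmonic function and using its Doob transform follows Denisov, Korshunov and Wachtel [6]. Lyapunov functions with a correction for the modulating state appear in Lo and Wade [13]. The $x\log^2x$ threshold has an analogue for the derivative martingale of a branching random walk [2, 4], and Theorem 3 has a diffusion analogue [5]. No theorem from these papers is used below.

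Throughout, $y=\log z$, and $c,C$ are positive constants that may change from line to line. Note that $\varepsilon_j\le C\varepsilon$ for all $j$.

## 2. Estimates under a first moment

For $g:\mathbb X\to\mathbb R$, let $Tg=\sum_{k\ge1}(\mathbf P^kg-\nu(g))$. The linear operator $T$ satisfies
$$\mathbf P(g+Tg)-Tg=\nu(g). \tag{2}$$
Put $\theta=T\rho$. Then $S_n+\theta(X_n)$ is a martingale with bounded increments and asymptotic variance $\nu(\rho^2+2\rho\theta)=\sigma^2$. By the martingale invariance principle, $S_{\lfloor nt\rfloor}/(\sigma\sqrt n)$ converges to Brownian motion from every initial state.

Let
$$Y_n=\log(Z_n\vee1),\qquad D_n=Y_n-Y_{n-1}-\rho(X_n).$$
On $\{Z_n>0\}$ we have
$$\log W_n=Y_n-S_n=Y_0+\sum_{k=1}^nD_k. \tag{3}$$
Let $L_j$ have the law $\mathbb P(L_j=\log k)=k\,\mathbb P(\xi_j=k)/m_j$, so that $\varepsilon_j(y)=\mathbb P(L_j>y)$. Define
$$\delta(y)=\sum_j\mathbb E e^{-|L_j-y|/2},\qquad \bar\varepsilon(y)=\varepsilon(y/2)+e^{-y/4}.$$
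By Fubini's theorem, $\delta$ is integrable without any further moment assumption. Also $\delta(t)\le e^{|t-y|/2}\delta(y)$.

**Lemma 4.** Conditionally on $Z_0=z\ge1$ and $X_1=j$, the variable $D=D_1$ satisfies:

- (a) $\mathbb P(Z_1=0)\le e^{-cz}$ and $\mathbb Ee^{|D|}\le C$;
- (b) $\mathbb E[|D|e^{|D|/2}]\le C\bar\varepsilon(y)$;
- (c) $|\mathbb ED+\varepsilon_j(y)|+\mathbb ED^2\le C(\delta(y)+\varepsilon(y)^2)$;
- (d) $\mathbb ED\le-\varepsilon_j(3y)+Ce^{-y}$.

*Proof.* Write $m=m_j$, $L=L_j$, $A=Z_1/(zm)$ and $B=\{A\le1/2\}$. For small $t>0$ we have $\mathbb Ee^{-t(\xi_j-m/2)}<1$, so $\mathbb P(B)\le e^{-cz}$. On $B$ we have $|D|\le y+C$. Hence
$$\mathbb E[e^{|D|};B]\le Ce^{-y}\le C\min(\delta(y),\bar\varepsilon(y)). \tag{4}$$
On $B^c$ we have $D=\log A$, so $e^{|D|}\le2+A$ and $|D|e^{|D|/2}\le C|A-1|$. Since $\mathbb EA=1$, (a) follows.

Split $A=A_t+A_t'$, where $A_t$ collects the families of size at most $e^t$. Then
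$$\mathbb EA_t'=1-\mathbb EA_t=\varepsilon_j(t),\qquad \operatorname{Var}A_t\le m^{-1}\mathbb E[e^{L-y};L\le t].$$
Taking $t=y/2$ gives $\mathbb E|A-1|\le2\varepsilon_j(y/2)+Ce^{-y/4}$, which proves (b).

Taking $t=y$ gives $\mathbb E(A_y-1)^2\le C\delta(y)+\varepsilon_j(y)^2$. By subadditivity of the square root,
$$\mathbb E\sqrt{A_y'}\le z\,\mathbb E\big[\sqrt{\xi_j/(zm)};\,\xi_j>z\big]=\sqrt m\,\mathbb E[e^{(y-L)/2};L>y]\le C\delta(y).$$
On $B^c$,
$$|D-(A_y-1)|+D^2\le C\Big((A_y-1)^2+\sqrt{A_y'}\Big).$$
If $A_y'=0$, this is Taylor's formula on $[1/2,\infty)$. Otherwise $A_y'>1/m$, and it follows because the left side is at most $C(1+\sqrt A)+|A_y-1|$. On $B$ we use (4) and $|A_y-1|\le1$. Taking expectations proves (c).

Finally, $B'=B\cup\{A_{3y}'>0\}$ has probability at most $e^{-cz}+mz^{-2}$, and
$$D\le A_{3y}-1+(1+|D|)\mathbf 1_{B'}.$$
The Cauchy–Schwarz inequality and (a) give (d). ∎

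**Lemma 5.** For each $x\in\mathbb S$, we have $p_n(x)\to0$, and arbitrarily large populations are reached with positive probability. Moreover,
$$\sup_{x\in\mathbb S}\mathbb E_x\#\{k\ge0:Z_k>0,\ Y_k\le a\}\le Ca^2\qquad(a\ge1). \tag{5}$$

*Proof.* We have $\mathbb E[Z_n\mid X]=ze^{S_n}$. By the invariance principle, $S_n$ takes arbitrarily large values with positive probability, so $Z_n$ does too. Also
$$\mathbb P(Z_n>0\mid X)\le z\exp\big(\min_{k\le n}S_k\big),$$
which gives $p_n(x)\to0$.

If $\log z\le a$, the same bound gives $p_n(i,z)\le e^{-2}+\mathbb P_i(\min_{k\le n}S_k>-3a)$. By the invariance principle, this is at most $1/2$ for $n=N:=\lceil Ka^2\rceil$, with $K$ independent of $a\ge1$ and $i$. By the strong Markov property, the count in (5) exceeds $lN$ with probability at most $2^{-l}$. ∎

## 3. A harmonic function for the population

Assume (H) in Sections 3–5. Let $QF(x)=\mathbb E_x[F(\zeta_1);Z_1>0]$.

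We smooth the drift by setting
$$b_j(y)=\mathbb E\,(1+e^{y-L_j})^{-1},\qquad b=\sum_j\nu(j)b_j .$$
Then $|b_j-\varepsilon_j|\le\delta$ and $|b_j'|\le\delta$. For $0<\eta\le1/16$, put
$$r(y)=\delta(y)+(1+y)^{-2},\qquad r_\eta(y)=\sum_j\mathbb E\,\frac1{\cosh(\eta(L_j-y))}+(y+1/\eta)^{-2}.$$
The function $r_\eta$ is integrable and satisfies $|r_\eta'|\le2\eta r_\eta$. Also $r\le2r_\eta$ for large $y$. Splitting according to whether $|L_j-y|\le\sqrt y$, and using (H), we get
$$r_\eta(y)\le C\big(\varepsilon(y-2\sqrt y)-\varepsilon(y+\sqrt y)\big)+Ce^{-\eta\sqrt y}+y^{-2}=o(1/y).$$
Consequently $r=o(1/y)$, $yb(y)\to\kappa$, and $b_j\le C/(1+y)$.

Write $b_\bullet(y)$ for the function $j\mapsto b_j(y)$. Define
$$\psi=T(\rho^2/2+\rho\theta),\qquad \chi(\cdot,y)=-Tb_\bullet(y).$$
Then
$$|\chi(i,y)|\le\frac C{1+y},\qquad|\chi(i,t)-\chi(i,y)|\le C\delta(y)\,|t-y|\,e^{|t-y|/2}. \tag{6}$$
For $G\in C^3[0,\infty)$ whose derivatives grow at most polynomially, put
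$$F_G(i,z)=G(y)+(\theta(i)+\chi(i,y))G'(y)+\psi(i)G''(y),\qquad \mathcal LG=\frac{\sigma^2}2G''-bG'.$$
Finally, let $f^*(y)=\sup_{t\ge0}e^{-|t-y|/4}|f(t)|$.

**Lemma 6.** With $C$ independent of $G$,
$$|QF_G-F_G-\mathcal LG|\le C\Big(r\,(G')^*+\frac{(G'')^*}{1+y}+(G''')^*\Big)+C_Ge^{-cz}.$$

*Proof.* By Lemma 4(a), replacing $QF_G(x)$ by $\mathbb E_xF_G(X_1,Z_1\vee1)$ costs at most $C_Ge^{-cz}$. Let $\Delta=Y_1-y=\rho(X_1)+D_1$. Lemma 4 gives
$$\mathbb Ee^{|\Delta|}\le C,\qquad\mathbb E[D_1\mid X_1]=-b_{X_1}(y)+O(r),\qquad\mathbb ED_1^2=O(r).$$
Between $y$ and $Y_1$, the derivative $|G^{(k)}|$ is at most $e^{|\Delta|/4}(G^{(k)})^*(y)$. Taylor's formula and (6) therefore give the following, where $\equiv$ means equality up to the stated error:
$$\begin{aligned}
\mathbb E\,G(Y_1)&\equiv G+\mathbf P(\rho-b_\bullet)\,G'+\tfrac12\mathbf P(\rho^2)\,G'',\\
\mathbb E\,\theta(X_1)G'(Y_1)&\equiv(\mathbf P\theta)\,G'+\mathbf P(\rho\theta)\,G'',\\
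\mathbb E\,\chi(X_1,Y_1)G'(Y_1)&\equiv(\mathbf P\chi)\,G',\\
\mathbb E\,\psi(X_1)G''(Y_1)&\equiv(\mathbf P\psi)\,G''.
\end{aligned}$$
The right sides are evaluated at $(i,y)$. Add these relations and subtract $F_G$. By (2), the coefficient of $G'$ is $\nu(\rho)-b=-b$, and the coefficient of $G''$ is $\nu(\rho^2/2+\rho\theta)=\sigma^2/2$. ∎

Define the scale function
$$U(y)=1+\int_0^y\exp\Big(\frac2{\sigma^2}\int_0^tb(s)\,ds\Big)dt .$$
It satisfies
$$\mathcal LU=0,\qquad\frac{yU''}{U'}\to\gamma-1,\qquad\frac{yU'}U\to\gamma,\qquad|U'''|\le CrU'. \tag{7}$$
The third relation follows from the second by l'Hôpital's rule. In particular, $U$ is regularly varying with index $\gamma$. Since $b-\varepsilon$ is integrable, there is $C_0\in(0,\infty)$ with
$$U_n:=U(\sigma\sqrt n)\sim C_0\sqrt n\,\exp\Big(\frac2{\sigma^2}\Lambda(\sqrt n)\Big). \tag{8}$$

Call a positive continuous function $w$ *moderate* if $w(t)\le C_we^{|t-y|/5}w(y)$ for all $t,y\ge0$. In that case $f^*(y)/w(y)\le C_w\sup_te^{-|t-y|/20}|f(t)|/w(t)$. So for continuous $f$,
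$$\limsup_{y\to\infty}f^*/w\le C_w\limsup_{y\to\infty}|f|/w. \tag{9}$$
The functions $(1+y)^pU$ and $(1+y)^pU'$ are moderate for every real $p$, because their logarithmic derivatives tend to $0$.

**Proposition 7.** There is $h:\mathbb S\to(0,\infty)$ such that $Qh=h$ and $h(i,z)\sim U(\log z)$ as $z\to\infty$.

*Proof.* Set
$$g=U'r_\eta,\qquad J(y)=\int_y^\infty r_\eta,\qquad H(y)=\int_0^yU'J .$$
Since $r_\eta(t)\le e^{|t-y|/8}r_\eta(y)$, the function $g$ is moderate with a constant independent of $\eta$. We have
$$H'=o(U'),\qquad H''=U''J-g,\qquad H'''=U'''J-2U''r_\eta-U'r_\eta',\qquad\mathcal LH=-\frac{\sigma^2}2g .$$
By (7) and (9),
$$r\,(H')^*=o(g),\qquad\frac{(H'')^*}{1+y}=o\Big(\frac{U'}{y^2}\Big)+O\Big(\frac gy\Big)=o(g),\qquad\limsup_{y\to\infty}\frac{(H''')^*}g\le C\eta,$$
with $C$ independent of $\eta$. Fix $\eta$ small enough. Lemma 6 then gives a finite set $\mathcal K\subset\mathbb S$ such that
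$$QF_H-F_H\le-\frac{\sigma^2}4g+C\mathbf 1_{\mathcal K}. \tag{10}$$

Since $H\ge J\,(U-1)$, we have $H'/H\to0$. Since $r_\eta\le2\eta J$, we have $|H''|\le CH'$. Thus $F_H\sim H$. In particular, $F_H$ is bounded below and $F_H=o(U)$. Apply $Q^k$ to (10), sum over $k$, and use (5). This yields
$$\sum_{k\ge0}Q^kg\le C(1+|F_H|)=o(U).$$

Lemma 6, (7) and (9) also give $|QF_U-F_U|\le Cg$. Hence the series
$$h:=F_U+\sum_{k\ge0}Q^k(QF_U-F_U)=\lim_{n\to\infty}Q^nF_U$$
converges absolutely, and $h=F_U+o(U)\sim U$. Fubini's theorem gives $Qh=h$.

Since $F_U$ is bounded below and $Q^n1=p_n\to0$, we have $h\ge0$. Finally, $h(i,z)>0$ for large $z$, and such states are accessible from every state by Lemma 5. As $h=Q^nh$ for all $n$, it follows that $h>0$ everywhere. ∎

## 4. The transformed process

Let $\mathcal F_n=\sigma(\zeta_0,\dots,\zeta_n)$. Define a Markov chain on $\mathbb S$, with kernel $\widehat Q$, by
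$$\widehat{\mathbb E}_x\Phi=h(x)^{-1}\,\mathbb E_x[\Phi\,h(\zeta_n);Z_n>0]\qquad(\Phi\ \ \mathcal F_n\text{-measurable}).$$

### One-step and occupation estimates

We have $h\asymp U$ on $\mathbb S$. So the one-step density $\ell=\mathbf 1_{\{Z_1>0\}}h(\zeta_1)/h(x)$ is at most $Ce^{|D_1|/5}$. For fixed $K$, it tends to $1$ uniformly on $\{|D_1|\le K\}$ as $z\to\infty$. Therefore
$$|\ell-1|\le\omega(y)e^{|D_1|/4}$$
for a bounded deterministic function $\omega$ tending to $0$. Lemma 4(a,b) now gives, for all $x$,
$$\widehat{\mathbb E}_xe^{3|D_1|/4}\le C,\qquad\widehat{\mathbb E}_x[|D_1|+D_1^2]\le C\bar\varepsilon(y). \tag{11}$$
It also gives, as $z\to\infty$,
$$\widehat{\mathbb P}_x(X_1=j)=\mathbf P(i,j)+o(1),\qquad\widehat{\mathbb E}_xD_1=\mathbb E_xD_1+o(\bar\varepsilon(y)). \tag{12}$$

On each of the sets $\{y\le1\}$ and $\{2^{l-1}<y\le2^l\}$, $l\ge1$, the function $h$ varies by a factor bounded uniformly in $l$. Apply the strong Markov property at the first visit to such a set, and then (5). The expected number of visits under $\widehat{\mathbb P}_x$ is then at most $C4^l$. Summing over $l$,
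$$\widehat{\mathbb E}_x\#\{k:Y_k\le a\}\le C(1+a^2)\qquad(a\ge0). \tag{13}$$
In particular, $Y_k\to\infty$ almost surely under $\widehat{\mathbb P}_x$.

For every nonincreasing $w\ge0$ and every $1\le n\le\infty$, it follows that
$$\widehat{\mathbb E}_x\sum_{k<n}w(Y_k)\le C\Big(w(0)+\int_0^{\sqrt n}t\,w(t)\,dt\Big). \tag{14}$$
Indeed, integrating (13) over the level sets of $w\mathbf 1_{[0,\sqrt n]}$ bounds the terms with $Y_k\le\sqrt n$. For finite $n$, the remaining terms total at most $nw(\sqrt n)\le2\int_0^{\sqrt n}tw(t)\,dt$.

From now on $x$ is fixed, and constants may depend on it.

### The scaling limit

**Proposition 8.** Under $\widehat{\mathbb P}_x$, the convergence in Theorem 2(2) holds with $R$ in place of $R^+$. Under (M2), $W_n$ converges almost surely to some $W\in(0,\infty)$, and it is asymptotically independent of the other coordinates.

*Proof.* **Step 1: the population.** Let $v(y)=y^2/\sigma^2$. For an integer $q\ge1$, take $G=v^qU$ and put $a_q=q(2q+\gamma)$. By (7),
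$$\mathcal LG=U\Big[\frac{\sigma^2}2(v^q)''+\Big(\sigma^2\frac{U'}U-b\Big)(v^q)'\Big]=(a_q+o(1))\,v^{q-1}U .$$
By (7) and $r=o(1/y)$, we have $G'=O(y^{2q-1}U)$, $G''=O(y^{2q-2}U)$ and $G'''=o(y^{2q-2}U)$. By (9), the error in Lemma 6 is therefore $o(v^{q-1}U)$. So $\phi_q=F_G/h$ satisfies, as $z\to\infty$,
$$\phi_q=(1+o(1))\,v^q,\qquad\widehat Q\phi_q-\phi_q=(a_q+o(1))\,v^{q-1}. \tag{15}$$

Induction on $q$ gives $\widehat{\mathbb E}_xv(Y_n)^q\le C_qn^q$ for $n\ge1$. For large $C$, the sequence $\phi_1(\zeta_k)+C(k+1)$ is a nonnegative submartingale. Doob's inequality then yields
$$\widehat{\mathbb E}_x\max_{k\le n}Y_k^{2q}\le C_qn^q. \tag{16}$$

Put $V_n(t)=v(Y_{\lfloor nt\rfloor})/n$. For $q=1,2$, rescale the Doob decomposition of $\phi_q(\zeta_k)$ by $n^{-q}$. This gives
$$V_n(t)^q-a_q\int_0^tV_n(s)^{q-1}ds=M_{n,q}(t)+E_{n,q}(t), \tag{17}$$
where $M_{n,q}$ is a martingale and $\sup_{t\le t_0}|E_{n,q}(t)|\to0$ in $L^2$ for each $t_0$. To check the last claim, note that the relative errors in (15) are arbitrarily small outside a finite set, so (16) controls their contribution. The fraction of time spent in that finite set tends to $0$ by (13).

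Let $\tau\le\tau'\le(\tau+s)\wedge t_0$ be stopping times. Write
$$(V_n(\tau')-V_n(\tau))^2=V_n(\tau')^2-V_n(\tau)^2-2V_n(\tau)\big(V_n(\tau')-V_n(\tau)\big).$$
By (16), (17) and optional stopping, its expectation is at most $Cs+o(1)$, uniformly in the stopping times. Aldous's criterion gives tightness of $(V_n)$. By (11), $\max_{k\le nt_0}|Y_k-Y_{k-1}|/\sqrt n\to0$ in probability. Hence every limit point $V$ is continuous, and $V(0)=0$.

The bounds (16) give uniform integrability in (17). So $V(t)-a_1t$ and $V(t)^2-a_2\int_0^tV$ are martingales. By Itô's formula, the martingale $V(t)-(2+\gamma)t$ has bracket
$$(a_2-2a_1)\int_0^tV=4\int_0^tV .$$
This characterises the squared Bessel process of dimension $2+\gamma$ [14, Ch. XI, §1]. Thus $Y_{\lfloor nt\rfloor}/(\sigma\sqrt n)\Rightarrow R_t$.

**Step 2: the walk.** Let $\widetilde D_k=D_k+\chi(X_k,Y_k)-\chi(X_{k-1},Y_{k-1})$. Under (H) we have $\bar\varepsilon=O(1/y)$. By Lemma 4(c), (6), (11), (12) and (2), as $z\to\infty$,
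$$\widehat{\mathbb E}_{i,z}\widetilde D_1=\big(\mathbf P(\chi-b_\bullet)-\chi\big)(i,y)+o(1/y)=-b(y)+o(1/y)=-\frac{\kappa+o(1)}{1+y}.$$
Also $\widehat{\mathbb E}_{i,z}\widetilde D_1^2$ is bounded and tends to $0$.

Since $Y_k\to\infty$, the martingale part of $\sum_{k\le n}\widetilde D_k$ has variance $o(n)$. By (13) and (14), the drift errors $o(1)/(1+Y_k)$, $k<n$, have expected absolute sum $o(\sqrt n)$. The $\chi$ terms telescope and are bounded. So (3) and Doob's inequality give
$$\frac1{\sqrt n}\max_{m\le n}\Big|S_m-Y_m-\kappa\sum_{k<m}\frac1{1+Y_k}\Big|\to0\quad\text{in probability}.$$

Consider the process $(\sigma\sqrt n)^{-1}\sum_{k<\lfloor nt\rfloor}(1+Y_k)^{-1}$, and replace $1+Y_k$ by $(1+Y_k)\vee a\sigma\sqrt n$, where $a>0$. By Step 1, the modified process converges, jointly with the population, to $\sigma^{-2}\int_0^t(R_s\vee a)^{-1}ds$. By (14), the expected uniform error of the replacement is at most $C(a+n^{-1/2})$. Also $\mathbb E\int_0^1R_s^{-1}ds<\infty$. Letting $a\to0$ gives the joint convergence of the two paths.

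**Step 3: the other coordinates.** Under (M2), (11) and (14) give
$$\widehat{\mathbb E}_x\sum_{k\ge1}|D_k|\le C(1+I(\infty))<\infty.$$
By (3), $W_n\to W\in(0,\infty)$ almost surely. The limit in Steps 1–2 does not depend on the initial state. By the Markov property, the same limit holds conditionally on $\mathcal F_l$ for each fixed $l$. Approximating $W$ by $W_l$ proves that $W_n$ is asymptotically independent of the paths.

For fixed $l$, stopping the two paths at time $n-l$ changes them by $o(1)$ in probability. Under (M2) the same is true of $W_n$. By (12) and $Y_k\to\infty$,
$$\widehat{\mathbb P}_x(X_n=j\mid\mathcal F_{n-l})-\mathbf P^l(X_{n-l},j)\to0\quad\text{in }L^1 .$$
Letting $l\to\infty$ shows that $X_n$ is asymptotically independent of the other coordinates, with law $\nu$. ∎

### Degeneracy of $W_n$

**Proposition 9.** If (M2) fails, then (1) holds with $\widehat{\mathbb P}_x$ in place of the conditional law.

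*Proof.* Write $I_n=I(\sqrt n)$, so that $I_n\to\infty$. By (11) and (14), for large $n$,
$$\widehat{\mathbb E}_x\sum_{k\le n}(|D_k|+D_k^2)\le CI_n.$$
With (3), this gives the upper bound in (1). It also shows that the martingale part of $\sum_{k\le n}D_k$ is $o(I_n)$ in probability.

Let $\varepsilon^+(i,y)=\sum_j\mathbf P(i,j)\varepsilon_j(y)$. By Lemma 4(d) and (12),
$$\widehat{\mathbb E}_{i,z}D_1\le-\varepsilon^+(i,3y)+o(\bar\varepsilon(y)).$$
By (13) and (14), these error terms have expected absolute sum $o(I_n)$ up to time $n$. Hence
$$-\log W_n\ge\sum_{k=1}^{n-1}\varepsilon^+(X_k,3Y_k)-o_{\widehat{\mathbb P}}(I_n). \tag{18}$$

Fix $K\ge1$. Put $w_k=\varepsilon(3K\sqrt k)$ and $\Sigma_n=\sum_{k=1}^{n-1}w_k$. Comparison with an integral gives, for large $n$,
$$\Sigma_n\ge\frac2{9K^2}\big(I(3K\sqrt n)-I(3K)\big)\ge\frac{I_n}{5K^2}.$$
By monotonicity, the sum in (18) is at least
$$\sum_{k=1}^{n-1}\varepsilon^+(X_k,3K\sqrt k)-C\sum_{k=1}^{n-1}w_k\mathbf 1\{Y_k>K\sqrt k\}. \tag{19}$$
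By (16), the second term has expectation at most $C\Sigma_n/K^2$.

We claim that the first term is $(1+o(1))\Sigma_n$ almost surely. For $f:\mathbb X\to\mathbb R$, the variables $f(X_k)+Tf(X_k)-Tf(X_{k-1})$ are bounded. By (2) and (12), their conditional means given $\mathcal F_{k-1}$ tend to $\nu(f)$. The martingale law of large numbers gives $n^{-1}\sum_{k\le n}f(X_k)\to\nu(f)$ almost surely. Take $f=\mathbf P(\cdot,j)$ and sum by parts against the nonincreasing weights $\varepsilon_j(3K\sqrt k)\le Cw_k$. This gives
$$\sum_{k=1}^{n-1}\varepsilon_j(3K\sqrt k)\big(\mathbf P(X_k,j)-\nu(j)\big)=o(\Sigma_n).$$
Summing over $j$ proves the claim.

By Markov's inequality, (19) is therefore at least $\Sigma_n/2$ with probability at least $1-C/K^2-o(1)$. So
$$\liminf_n\widehat{\mathbb P}_x\big(-\log W_n\ge I_n/(20K^2)\big)\ge1-C/K^2,$$
with $C$ independent of $K$. Let $K\to\infty$. ∎

## 5. Proof of Theorem 2

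Put $\Omega_n=U_n/h(\zeta_n)$ and
$$\pi_n=\widehat{\mathbb E}_x\Omega_n=U_n\,p_n(x)/h(x).$$
For bounded $\mathcal F_n$-measurable $\Phi$,
$$\mathbb E_x[\Phi\mid Z_n>0]=\widehat{\mathbb E}_x[\Phi\,\Omega_n]/\pi_n. \tag{20}$$
By Propositions 7 and 8 and regular variation, $\Omega_n\Rightarrow R_1^{-\gamma}$, jointly with the variables of Proposition 8. Fatou's lemma gives $\liminf\pi_n\ge c_\gamma$. We now prove the matching upper bound.

For fixed $a>0$, the variables $\Omega_n\mathbf 1\{Y_n>a\sqrt n\}$ are uniformly bounded. Hence
$$\limsup_n\,U_n\,\mathbb P_x(Y_n>a\sqrt n)\le c_\gamma h(x).$$
Fix $s\in(0,1)$ and let $m=\lfloor sn\rfloor$. Use monotonicity of $p_k$, the Markov property at time $m$, and (5). For large $n$ these give
$$(n-m)\,p_n(x)\le\sum_{k=m}^{n-1}p_k(x)\le\sum_{k=m}^{n-1}\mathbb P_x(Y_k>a\sqrt k)+Ca^2n\,p_m(x).$$
Therefore
$$\pi_n\le\frac{U_n}{U_m}\Big(c_\gamma+o(1)+\frac{Ca^2}{1-s}\,\pi_m\Big),\qquad\frac{U_n}{U_m}\to s^{-\gamma/2}. \tag{21}$$
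First take $s=1/2$ and $a$ small. Then $\pi_n\le C+\frac12\pi_{\lfloor n/2\rfloor}$ for large $n$, so $(\pi_n)$ is bounded. Now in (21) let $n\to\infty$, then $a\to0$, then $s\to1$. We obtain $\pi_n\to c_\gamma$. With (8), this proves part 1, with $u(x)=c_\gamma h(x)/C_0$.

The nonnegative variables $\Omega_n$ converge in law, and their means converge to the mean of the limit. They are therefore uniformly integrable. By (20), Proposition 8 gives part 2 and the first half of part 3.

Uniform integrability also shows that events in $\mathcal F_n$ of small $\widehat{\mathbb P}_x$-probability have small conditional probability given $Z_n>0$, uniformly in $n$. So Proposition 9 gives (1). ∎

## 6. Proof of Theorem 1

Under (M1), all assertions follow from Theorem 2 with $\kappa=0$ and $\Lambda(\infty)<\infty$. It remains to show that $\sqrt n\,p_n(x)\to0$ whenever (M1) fails, without assuming (H). We compare with a process that does satisfy (H).

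Let $\xi=\xi_j$ have $\mathbb E\,\xi\log^+\xi=\infty$. For $l\ge0$, put
$$B_l=\{k:2^l\le\log k<2^{l+1}\},\qquad d_l=2^l\,\mathbb E[\xi;\xi\in B_l].$$
Then $\sum_ld_l=\infty$. Set
$$\tilde d_l=\frac{d_l\wedge1}{1+\sum_{k\le l}(d_k\wedge1)} .$$
We have $\tilde d_l\to0$, and $\tilde d_l<d_l$ whenever $d_l>0$. By the Abel–Dini theorem, $\sum_l\tilde d_l=\infty$.

Using extra randomness, choose an event $A$ with $\mathbb P(A\mid\xi)=\tilde d_l/d_l$ on $\{\xi\in B_l\}$ and $\mathbb P(A\mid\xi)=0$ on $\{\xi\le2\}$. Let $\mu=\mathbb E[\xi\mid A^c]$. On $A$, put $\tilde\xi=\xi$. On $A^c$, let $\tilde\xi$ be an independent variable with values in $\{\lfloor\mu\rfloor,\lfloor\mu\rfloor+1\}$ and mean $\mu$.

Then $\mathbb E\tilde\xi=\mathbb E\xi$ and $\mathbb E\,\tilde\xi\log^+\tilde\xi=\infty$. For large $l$ and $2^l\le y<2^{l+1}$,
$$\mathbb E[\tilde\xi;\tilde\xi>e^y]\le\sum_{k\ge l}2^{-k}\tilde d_k=o(1/y).$$
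For $s\in[0,1]$, the piecewise linear interpolation of $k\mapsto s^k$ is convex. Jensen's inequality on $A^c$ therefore gives $\mathbb Es^{\tilde\xi}\le\mathbb Es^\xi$.

Make this replacement in every state where the $x\log x$ moment is infinite. The new process has the same $\rho$ and $\sigma$. It satisfies (H) with $\kappa=0$, and its function $\Lambda$ is unbounded. By Theorem 2, its survival probability $\tilde p_n(x)$ is $o(n^{-1/2})$.

With $f_j(s)=\mathbb Es^{\xi_j}$, we have
$$p_n(i,z)=1-\mathbb E_i\big[(f_{X_1}\circ\dots\circ f_{X_n}(0))^z\big].$$
Generating functions are nondecreasing, and the replacement only lowers them. Hence $p_n(x)\le\tilde p_n(x)=o(n^{-1/2})$. ∎

## 7. Proof of Theorem 3

Write $\alpha=(1-\beta)/(1+\beta)$.

**Upper bound on $p_n$.** Let $a=n^{1/(1+\beta)}$ and $d=\varepsilon(2a)$. Build a process $\widetilde Z$ from the same offspring variables, replacing those larger than $e^{2a}$ by $0$. Put $g(j)=\rho(j)-\varepsilon_j(2a)$, so that $\nu(g)=-d$. Then
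$$\mathbb E[\widetilde Z_k\mid X]\le z\exp\sum_{l\le k}g(X_l).$$
By (2), $\sum_{l\le k}g(X_l)+kd+Tg(X_k)$ is a martingale whose increments are bounded uniformly in $n$. The Jensen and Azuma–Hoeffding inequalities give
$$\mathbb E\widetilde Z_k^\lambda\le C\exp\big(k(C_1\lambda^2-\lambda d)\big)\qquad(0<\lambda\le1).$$
Take $\lambda=d/(2C_1)$, which is at most $1$ for large $n$.

The processes $Z$ and $\widetilde Z$ agree up to time $n$ unless one of two events occurs. Either $\widetilde Z_k>e^a$ for some $k<n$, or $\xi_{X_k}^{k,l}>e^{2a}$ for some $k\le n$ and $l\le e^a$. Markov's inequality gives
$$p_n(x)\le Ce^{-cnd^2}+Cne^{-cad}+Cne^{-a}.$$
Since $nd^2\asymp ad\asymp n^\alpha$, we get $p_n(x)\le e^{-cn^\alpha}$ for large $n$.

**A block estimate.** There is a constant $C_2$ with the following property. Let $t$ be large, let $Y_0\ge t$, and let $N\ge1$ satisfy $w:=C_2Nt^{-\beta}\le t/4$. Then, on the event $\{\min_{k\le N}S_k\ge-t/4\}$,
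$$\mathbb P(Z_N>0,\ Y_N\ge t+S_N-w\mid X)\ge1/2. \tag{22}$$
To see this, let $\tau=\inf\{k:Y_k<t/2\}$. By Lemma 4(b), for a suitable $C_2$,
$$\mathbb E\Big[\sum_{k\le N\wedge\tau}|D_k|\,\Big|\,X\Big]\le CN\bar\varepsilon(t/2)\le w/2.$$
So with conditional probability at least $1/2$, the sum is at most $w$. In that case $Y_{N\wedge\tau}\ge t/2$. Hence $\tau>N$, and (22) follows.

**Lower bound on $p_n$.** Take $N=\lceil t^{2\beta}\rceil$, so that $w\le2C_2t^\beta$. By the invariance principle, the event
$$\big\{S_N\ge(2C_2+1)t^\beta,\ \min_{k\le N}S_k\ge-t/4\big\}$$
has probability bounded below, uniformly in large $t$ and in the initial state. By (22), from $Y_0\ge t$ we reach $Y_N\ge t+t^\beta$ with probability at least $c$.

By Lemma 5, a fixed large level $t_0$ is reached with positive probability. Iterate the preceding step with $t_{l+1}=t_l+t_l^\beta$. Then $t_l\asymp l^{1/(1-\beta)}$, so the first $l$ stages last at least $c\,l^{1/\alpha}$ generations. Thus $O(n^\alpha)$ successful stages ensure survival to time $n$, and $p_n(x)\ge e^{-Cn^\alpha}$.

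**Failure of the Yaglom theorem.** Suppose that for some $a>0$ we had $\mathbb P_x(Y_n>a\sqrt n\mid Z_n>0)\ge c$ for all large $n$. Apply (22) at time $n$, with $t=a\sqrt n$ and $N(n)=\lfloor t^{1+\beta}/(4C_2)\rfloor$. Since $N(n)=o(t^2)$, the condition on the environment holds with probability tending to $1$. Hence $p_{n+N(n)}(x)\ge c'p_n(x)$ for large $n$.

The sequence $n_{l+1}=n_l+N(n_l)$, started from a large $n_0$, satisfies $n_l\asymp l^{2/(1-\beta)}$. Along it,
$$-\log p_{n_l}(x)=O(l)=O\big(n_l^{(1-\beta)/2}\big).$$
This contradicts the upper bound on $p_n$, because $(1-\beta)/2<\alpha$. ∎
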